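\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\wt}{wt}
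\DeclareMathOperator{\rd}{rd}

\begin{document}

\title[Brill--Noether theory on almost all graphs]{Brill--Noether theory and Weierstrass points on almost all graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula, with error $o(g)$, for the Baker--Norine rank of every divisor on a
graph of genus $g$ whose nontrivial random walk eigenvalues tend to zero.
The rank is read off from the distribution modulo $1$ of an electrical voltage.
We deduce a Brill--Noether theorem for these graphs, which include almost all graphs:
asymptotically, special divisors with given $h^0$ and $h^1$ exist exactly when
$\sqrt{h^0}+\sqrt{h^1}\leq\sqrt g$.
For nearly regular graphs we also find the exponential order of the proportion of such divisor classes.
On almost every graph, the Clifford index is asymptotic to the number of vertices,
and every vertex is a Weierstrass point of weight asymptotic to $g^2/12$.
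\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Weierstrass points, gonality and Brill--Noether loci of a graph are all defined through
the Baker--Norine rank.
The rank is NP-hard to compute, and formulas for it are known only on very structured graphs.
This paper is about two questions.
\begin{itemize}
\item[(A)] What determines the rank of a divisor on a typical graph?
\item[(B)] Which special divisors does a typical graph carry, and where are its Weierstrass points?
\end{itemize}
On a fixed metric graph, Richman \cite{Ric} showed that the Weierstrass points of divisors
of large degree are governed by electrical voltages.
We show that on a large expander graph, voltages govern the entire rank function.
What matters is the distribution of the voltage modulo $1$:
a divisor is special to the extent that this distribution is not uniform.

\subsection{Statement of results}
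Let $G$ be a finite, connected, loopless graph with $n\geq 2$ vertices, $m$ edges and genus $g=m-n+1$.
Parallel edges are allowed.
Let $\lambda=\lambda(G)$ be the largest absolute value of a nontrivial eigenvalue of the
simple random walk on $G$.
Our results are informative when $\lambda$ is small, and then $g=(1-O(\lambda))m$.
For instance, $\lambda=O((np)^{-1/2})$ for the random graph $G(n,p)$ with $np\gg\log n$,
and $\lambda=O(k^{-1/2})$ for Ramanujan graphs and for almost all graphs of fixed valence $k$ \cite{Fri}.
All constants implied by $O(\cdot)$ are absolute.

The {\em voltage} of a divisor $D$ of degree $d$ is the function $u$ on the vertices,
unique up to a constant, which satisfies
\[ \sum_{\text{edges }vw}\big(u(w)-u(v)\big)=D(v)-\frac{d}{2m}\val(v)\qquad\text{for every vertex }v. \]
We write $\{x\}$ for the fractional part of $x$, and $x^+=\max\{x,0\}$.

\begin{customthm}{A}\label{thm:A}
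For every graph $G$ and every divisor $D$ on $G$, of degree $d$ and voltage $u$,
\[ r(D)=\int_0^1\Big(d-\sum_{v}\val(v)\,\{t-u(v)\}\Big)^{\!+}dt+O\big(\sqrt\lambda\, m\big). \]
\end{customthm}

The integral can be evaluated by solving one linear system and sorting $n$ numbers.
In degree $g-1$ it gives an equidistribution criterion.

\begin{cor}\label{cor:equi}
Consider a sequence of graphs with $\lambda\to0$, each with a divisor $D$ of degree $g-1$.
Then $r(D)=o(g)$ if and only if the values of the voltage of $D$, weighted by valence,
become equidistributed modulo $1$.
\end{cor}

For a divisor of degree $d$ and rank $r$, put $h^0=r+1$ and $h^1=g-d+r$.
On a general algebraic curve, special divisors fill the region $h^0h^1\leq g$.
The next theorem finds the corresponding region for an expander.
It also finds the higher gonalities $\gon_r$, and compares the Clifford index with the gonality.

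\begin{customthm}{B}\label{thm:B}
There is a constant $C$ such that the following hold whenever $\lambda(G)\leq 1/C$.
\begin{enumerate}[(a)]
\item Every divisor with $h^0,h^1\geq1$ satisfies
$\sqrt{h^0}+\sqrt{h^1}\leq(1+C\lambda^{1/4})\sqrt g$.
\item If $a,b$ are positive integers with $\sqrt a+\sqrt b\leq(1-C\lambda^{1/4})\sqrt g$,
then some divisor of degree $g-1+a-b$ has $h^0\geq a$ and $h^1\geq b$.
\item We have $\gon_r(G)^2=4rg+O(\sqrt\lambda\,g^2)$ for $1\leq r\leq g$, and
\[ (1-C\lambda^{1/4})\gon(G)\leq\Cliff(G)\leq\gon(G)-2. \]
\end{enumerate}
\end{customthm}

\begin{cor}\label{cor:cliff}
If $np/\log n\to\infty$, then with high probability $\Cliff(G(n,p))=(1+o(1))n$.
\end{cor}

Let $W^r_d(G)\subset\Pic^d(G)$ be the set of classes of rank at least $r$.
Both sets are finite, so we measure the codimension of $W^r_d(G)$ by the logarithm of its density.
Let
\[ J(y)=\sup_{\theta>0}\Big(\theta y-\log\frac{\sinh\theta}{\theta}\Big),\qquad 0<y<1. \]

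\begin{customthm}{C}\label{thm:C}
Consider a sequence of graphs for which $\lambda\to0$ and the ratio of the largest to the smallest
valence tends to $1$.
Suppose $(r+1)/g\to\alpha>0$ and $(g-d+r)/g\to\beta>0$, where $\sqrt\alpha+\sqrt\beta<1$. Then
\[ -\frac1n\log\frac{\#W^r_d(G)}{\#\Pic^d(G)}\ \longrightarrow\ J\big((\sqrt\alpha+\sqrt\beta)^2\big). \]
\end{customthm}

Finally we determine the limit shape of the Weierstrass gap sequences on a random graph.
For a real number $\delta$ and a real random variable $U$, put
\begin{equation}\label{eq:R}
R(\delta,U)=\int_0^1\big(\delta-\EE\{t-U\}\big)^+dt .
\end{equation}

\begin{customthm}{D}\label{thm:D}
Suppose $np\geq(\log n)^4$.
Let $\ell\geq0$ be the least integer with $(np)^{\ell+3/2}\geq n$, let $s=\lceil(np)^\ell\rceil$,
and let $X$ be a binomial variable $\Bin(s,p)$ divided by its mean.
With high probability, $G(n,p)$ has the following properties, where $c>0$ is an absolute constant.
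\begin{enumerate}[(a)]
\item Uniformly over all vertices $v$ and all $0\leq k\leq 2g$,
\[ r(kv)=2g\,R(\delta,-\delta X)+o(g),\qquad \delta=k/2g. \]
\item Every point $x$ of the metric graph with unit edge lengths satisfies $r(gx)\geq cg$.
In particular, the ordinary Weierstrass locus is the whole metric graph.
\item Every vertex has Weierstrass weight $(\omega+o(1))g^2$, where
\[ \omega=4\int_0^1R(\delta,-\delta X)\,d\delta-\frac12\ \geq\ c . \]
For $p=1/2$ we have $\omega=1/12$.
\end{enumerate}
\end{customthm}

These results are asymptotic. Theorem~\ref{thm:A} does not distinguish ranks smaller than
$\sqrt\lambda\,g$, and it says nothing about graphs with poor expansion.
In particular we do not settle Baker's existence conjecture \cite[Conjecture 3.9]{Bak}
for arbitrary graphs; see Remark~\ref{rmk:baker}.

\subsection{Previous work}
The rank and its Riemann--Roch theorem are due to Baker and Norine \cite{BN}.
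Their expression for the rank as a minimum over orderings of the vertices is our starting point.
Kiss and T\'othm\'er\'esz \cite{KT} proved that computing the rank is NP-hard,
and B\'erczi, Hoang and T\'othm\'er\'esz \cite{BHT} proved that it is hard to approximate.

The closest predecessors of Theorems~\ref{thm:A} and \ref{thm:B} concern the complete graph $K_n$.
Cori and Le Borgne \cite{CL} computed the rank on $K_n$ exactly, by counting cells beside a Dyck path;
see also \cite{ABCDJN}.
Cools and Panizzut \cite{CP} showed that $K_n$ has the gonality sequence of a smooth plane curve.
The integral in Theorem~\ref{thm:A} is a continuous version of this cell count,
and Theorem~\ref{thm:B} says that the behavior of plane curves persists, to leading order,
on all strong expanders.

For random graphs, Amini and Kool \cite{AK} showed that the gonality has order $n$, and
Deveau, Jensen, Kainic and Mitropolsky \cite{DJKM} showed that its expectation is asymptotic to $n$.
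The latter authors raised the problem of treating higher rank.
They observed that a graph analogue of the Coppens--Martens theorem would make the Clifford index
asymptotic to $n$. Corollary~\ref{cor:cliff} proves this conclusion unconditionally.
Manjunath \cite{Man} used the energy pairing to find divisors of degree $g-1$ and rank at least
a constant times $\sqrt g$ on several families of regular expanders, including some of small valence.
For small $\lambda$, Theorem~\ref{thm:B} shows that the largest rank in this degree is about $g/4$.

Weierstrass points on graphs were introduced by Baker \cite{Bak}, who found graphs with no
Weierstrass vertex.
Richman \cite{Ric} proved that on a metric graph the Weierstrass locus of a generic divisor is finite.
Amini, Gierczak and Richman \cite{AGR} attached weights to the components of an arbitrary
Weierstrass locus, gave examples where the locus is the whole graph, and asked what proportion of
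graphs have no Weierstrass vertex.
By Theorem~\ref{thm:D} this proportion tends to zero in the Erd\H{o}s--R\'enyi model.
(Our weights come from gap sequences, and differ from those of \cite{AGR}.)

Three ideas used below have appeared in other settings.
Levine \cite{Lev} described parallel chip-firing on $K_n$ by a map of the circle,
and Kiss, Levine and T\'othm\'er\'esz \cite{KLT} extended his results to dense random graphs.
The description of the sandpile group by circle-valued harmonic functions is used by
Jerison, Levine and Pike \cite{JLP}.
Lemma~\ref{lem:transport} is a variant of the formula for transport distance on a circle \cite{CM}.

\subsection{Outline}
Section~\ref{sec:div} recalls divisor theory on finite graphs.
Section~\ref{sec:volt} proves the estimates on voltages that we need.
Section~\ref{sec:rank} proves the rank formula (Theorem~\ref{thm:A}).
Section~\ref{sec:bn} treats Brill--Noether loci (Theorems~\ref{thm:B} and \ref{thm:C}),
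and Section~\ref{sec:wp} treats Weierstrass points (Theorem~\ref{thm:D}).

\subsection{Notation}
The following symbols keep their meaning in all sections.

\smallskip
\begin{tabular}{ll}
$V$ & the vertex set of $G$\\
$\pi$ & the probability measure $\pi(v)=\val(v)/2m$ on $V$\\
$\EE f,\ \|f\|_q,\ \langle f,h\rangle$ & mean, $L^q$ norm and inner product on $(V,\pi)$\\
$P$ & the random walk operator\\
$\widehat D,\ u_D$ & the density and the voltage of a divisor $D$\\
$\TT$ & the circle $\RR/\ZZ$, with Lebesgue measure $|A|$\\
$|x|_\TT$ & the distance from $x$ to the nearest integer
\end{tabular}

\section{Divisors on finite graphs}\label{sec:div}
This section fixes conventions and states the results on rank that we take from the literature.

\subsection{Rank and Riemann--Roch}
A {\em divisor} is a function $D:V\to\ZZ$, and a {\em real divisor} is a function $V\to\RR$.
We put $\deg D=\sum_vD(v)$ and $\deg^+D=\sum_vD(v)^+$.
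For $f:V\to\RR$ let
\[ \Delta f(v)=\sum_{\text{edges }vw}\big(f(w)-f(v)\big). \]
Two divisors are {\em equivalent} if they differ by $\Delta F$ with $F$ integer-valued, and
$\Pic^d(G)$ is the set of classes of degree $d$.
The {\em rank} $r(D)$ is the largest $r\geq-1$ such that $D-E$ is equivalent to a nonnegative divisor
for all divisors $E\geq0$ of degree $r$.
It follows from the definition that $r(kD)\geq k\,r(D)$ when $r(D)\geq0$ and $k\geq1$.

The canonical divisor is $K=\val-2$. With $h^0(D)=r(D)+1$ and $h^1(D)=h^0(K-D)$,
the Riemann--Roch theorem \cite{BN} reads $h^0(D)-h^1(D)=\deg D-g+1$.

For a total order $\prec$ on $V$, define a divisor of degree $g-1$ by
\[ \nu_\prec(v)=\#\{\text{edges }vw: v\prec w\}-1 . \]

\begin{thm}[Baker--Norine {\cite[Lemma 2.7 and Theorem 3.3]{BN}}]\label{thm:BN}
For every divisor $D$,
\[ h^0(D)=\min_{\prec,\,F}\ \deg^+(D-\nu_\prec-\Delta F), \]
where $\prec$ ranges over total orders on $V$ and $F$ over functions $V\to\ZZ$.
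\end{thm}

The {\em $r$-th gonality} $\gon_r(G)$ is the least degree of a divisor of rank at least $r$,
and $\gon=\gon_1$.
The {\em Clifford index} $\Cliff(G)$ is the minimum of $\deg D-2r(D)$ over divisors with $h^0,h^1\geq2$.

\subsection{Weierstrass points}
Let $\Gamma$ be the metric graph obtained by giving each edge length $1$.
A divisor on $G$ has the same rank on $G$ and on $\Gamma$ \cite{HKN}.
A point $x\in\Gamma$ is an {\em ordinary Weierstrass point} if $r(K-gx)\geq0$, or equivalently
$r(gx)\geq1$.
An integer $k\geq1$ is a {\em gap} at $x$ if $r(kx)=r((k-1)x)$.
There are $g$ gaps $k_1<\dots<k_g$, and the {\em weight} of $x$ is
\begin{equation}\label{eq:wt}
\wt(x)=\sum_{i=1}^g(k_i-i)=\sum_{k=0}^{2g}\big(r(kx)-(k-g)^+\big).
\end{equation}

\subsection{Rounding}\label{sec:round}
Fix an enumeration of $V$.
For a real divisor $D$ of integer degree, let $\rd(D)$ be the divisor whose partial sums
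are the integer parts of the partial sums of $D$.
Then $\rd(D)$ has the same degree as $D$, we have $|\rd(D)-D|<1$ at every vertex,
and $\rd(D+E)=\rd(D)+E$ for every divisor $E$.

\section{Voltages and the random walk}\label{sec:volt}
Here we compute the voltage of $\nu_\prec$, and show that a voltage can be truncated at little cost.

\subsection{Voltage of a divisor}
Let $Pf(v)$ be the average of $f(w)$ over the edges $vw$, so that $\Delta f=\val\cdot(P-I)f$.
The operator $P$ is self-adjoint on $L^2(\pi)$, and
\begin{equation}\label{eq:gap}
\|Pf-\EE f\|_2\leq\lambda\|f-\EE f\|_2 .
\end{equation}
In particular, if $\lambda\leq1/2$ then
\begin{equation}\label{eq:inverse}
\|f-\EE f\|_2\leq2\|(I-P)f\|_2 .
\end{equation}

\begin{dfn}
The {\em density} of a real divisor $D$ is $\widehat D=D/\val$; its mean is $\deg D/2m$.
The {\em voltage} $u_D$ is the solution of
\[ (P-I)u_D=\widehat D-\EE\widehat D,\qquad \EE u_D=0 . \]
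We regard $u_D$ as a random variable on $(V,\pi)$.
\end{dfn}

\begin{lem}\label{lem:basic}
We have $\pi(v)\leq\lambda$ for every vertex $v$, and
$\|1/\val\|_2^2\leq n/2m\leq2\lambda$.
\end{lem}
\begin{proof}
There are no loops, so $0=\langle P\one_v,\one_v\rangle\geq\pi(v)^2-\lambda\pi(v)$ by \eqref{eq:gap}.
This is the first claim.
Clearly $\|1/\val\|_2^2\leq\EE(1/\val)=n/2m$.
If $a_{vw}$ is the number of edges joining $v$ and $w$, then $\sum_va_{vw}^2\geq\val(w)$. Hence
\[ \EE(1/\val)\leq\sum_v\|P\one_v\|_2^2\leq\sum_v\big(\pi(v)^2+\lambda^2\pi(v)\big)\leq\lambda+\lambda^2 .\qedhere \]
\end{proof}

By Lemma~\ref{lem:basic} and \eqref{eq:inverse}, rounding has little effect on voltages:
if $\lambda\leq1/2$ then
\begin{equation}\label{eq:round}
\|u_{\rd(D)}-u_D\|_2=O(\sqrt\lambda).
\end{equation}

\subsection{Voltage of an ordering}\label{sec:order}
Given a total order $\prec$, put $q(v)=\pi\{w:w\prec v\}$.
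The intervals $[q(v),q(v)+\pi(v))$ partition $[0,1)$.
We use them to regard functions on $V$ as functions of a uniform variable $\xi\in[0,1)$.
By Lemma~\ref{lem:basic} we have $|q-\xi|\leq\lambda$.

\begin{lem}\label{lem:order}
If $\lambda\leq1/2$, then for every total order the divisor $\nu=\nu_\prec$ satisfies
\[ \big\|u_\nu-(\xi-\tfrac12)\big\|_2=O(\sqrt\lambda). \]
\end{lem}
\begin{proof}
Let $k=\lceil1/\lambda\rceil$. For $0\leq j\leq k$ let $B_j=\{q\geq j/k\}$,
so that $1-j/k-\lambda\leq\pi(B_j)\leq1-j/k$. Put
\[ e=\max_j\big|P\one_{B_j}-\pi(B_j)\big| . \]
By \eqref{eq:gap} we have $\|e\|_2^2\leq(k+1)\lambda^2=O(\lambda)$.
If $j/k\leq q(v)<(j+1)/k$, then the set of vertices after $v$ lies between $B_{j+1}$ and $B_j$.
Therefore
\[ |\widehat\nu-(1-q)|\leq\frac1k+\lambda+e+\frac1{\val}, \]
and the right side has $L^2$ norm $O(\sqrt\lambda)$.
It follows that $(I-P)u_\nu=\EE\widehat\nu-\widehat\nu$ is within $O(\sqrt\lambda)$ of $\xi-\frac12$ in $L^2$.
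Finally $\|u_\nu\|_2=O(1)$ by \eqref{eq:inverse}, so $\|Pu_\nu\|_2=O(\lambda)$.
\end{proof}

\subsection{Truncation}
Theorem~\ref{thm:BN} involves an $L^1$ distance, and \eqref{eq:inverse} has no uniform analogue in $L^1$.
The next lemma is the substitute.

\begin{lem}\label{lem:trunc}
Suppose $\lambda\leq1/2$. Let $f:V\to\RR$ have median $c$, let $y=(I-P)f$, and let $M>0$.
Let $f_M$ be the truncation of $f$ to the interval $[c-M,c+M]$.
\begin{enumerate}[(a)]
\item We have $\pi\{|f-c|\geq M\}\leq4\|y\|_1/M$.
\item For every $\kappa\in\RR$, we have $\EE(\kappa+f_M-\EE f_M)^+\leq\EE(\kappa+y)^++\lambda M$.
\end{enumerate}
\end{lem}
\begin{proof}
For any $h:V\to\RR$,
\[ \langle h,(I-P)f\rangle=\frac1{2m}\sum_{\text{edges }vw}\big(h(v)-h(w)\big)\big(f(v)-f(w)\big). \]
Suppose $h$ is a nondecreasing function of $f$, and $f'$ is a nondecreasing $1$-Lipschitz function of $f$.
Comparing these sums term by term gives
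\begin{equation}\label{eq:mono}
\langle h,y\rangle\geq\langle h,(I-P)f'\rangle .
\end{equation}

(a) Take $h=f'=\min\{(f-c)^+,M\}$, and let $\sigma=\pi\{f-c\geq M\}$.
Since $h$ vanishes with probability at least $1/2$, we have $\Var h\geq M^2\sigma/2$.
Since $\EE y=0$, we obtain from \eqref{eq:mono} and \eqref{eq:gap} that
\[ \tfrac M2\|y\|_1\geq\langle h-\tfrac M2,y\rangle=\langle h,y\rangle\geq(1-\lambda)\Var h\geq\tfrac14M^2\sigma . \]
So $\sigma\leq2\|y\|_1/M$. The same bound holds for $-f$.

(b) Let $\tilde f=\kappa+f_M-\EE f_M$. Take $h$ to be the indicator of $\{\tilde f>0\}$ and $f'=f_M$. Then
\[ \EE(\kappa+y)^+\geq\langle h,\kappa+y\rangle\geq\langle h,\tilde f\rangle-\langle h,Pf_M-\EE f_M\rangle
\geq\EE\tilde f^+-\lambda M .\qedhere \]
\end{proof}

\section{The rank formula}\label{sec:rank}
By Lemma~\ref{lem:order}, the divisors $\nu_\prec+\Delta F$ have voltages which are nearly uniform modulo $1$.
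We use this to turn the minimum in Theorem~\ref{thm:BN} into a transport problem on the circle.

\subsection{Transport on the circle}
For $\delta\in\RR$ and a real random variable $U$, let
\[ \Phi(t)=\delta-\EE\{t-U\} . \]
Thus $R(\delta,U)=\int_\TT\Phi^+$ and $\int_\TT\Phi=\delta-\frac12$.
The number $R(\delta,U)$ depends only on $\delta$ and the law of $U$ modulo $1$,
and is unchanged when a constant is added to $U$.
If $U$ takes values in $[0,1)$, then
\begin{equation}\label{eq:Phi}
\Phi(t)=\PP(U\leq t)-t+(\delta-1+\EE U)\qquad\text{for }0\leq t<1 .
\end{equation}

For a measurable set $A\subset\TT$ let $k_A(x)=\int_A\{t-x\}\,dt$.
This is a Lipschitz function on $\TT$ with mean $|A|/2$ and derivative $\one_A-|A|$, and
\begin{equation}\label{eq:dual}
R(\delta,U)=\sup_A\big(\delta|A|-\EE k_A(U)\big).
\end{equation}
In particular,
\begin{equation}\label{eq:lip}
|R(\delta,U)-R(\delta',U')|\leq|\delta-\delta'|+\EE|U-U'|_\TT .
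\end{equation}

\begin{lem}\label{lem:transport}
Let $U,f,\xi$ be random variables, with $\xi$ uniform on $[0,1)$ and $\EE f=\delta-\frac12$.
\begin{enumerate}[(a)]
\item For every constant $c$, we have $R(\delta,U)\leq\EE f^++\EE|U+f-\xi-c|_\TT$.
\item Suppose $U=Q(\xi)$ with $Q:[0,1)\to[0,1)$ nondecreasing, and $f=\xi-U+c$ for a constant $c$.
Then $R(\delta,U)=\EE f^+$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The formula for the derivative gives $k_A(U+f)-k_A(U)\leq f^+-|A|f$. Taking means,
\[ \delta|A|-\EE k_A(U)\leq\EE f^++\tfrac12|A|-\EE k_A(U+f). \]
Now use $\frac12|A|=\EE k_A(\xi+c)$, the fact that $k_A$ is $1$-Lipschitz, and \eqref{eq:dual}.

(b) The condition on $\EE f$ means that $c=\delta-1+\EE U$.
Extend $Q$ to $\RR$ by $Q(x+1)=Q(x)+1$, and consider the region
$\{(x,t):Q(x)\leq t<x+c\}$ modulo translation by $(1,1)$.
Slicing at fixed $x\in[0,1)$ shows that its area is $\EE f^+$.
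The slice at fixed $t\in[0,1)$ has length $(\PP(U\leq t)-t+c)^+$,
so the area is also $R(\delta,U)$, by \eqref{eq:Phi}.
\end{proof}

\begin{lem}\label{lem:bounds}
Let $U$ be a real random variable.
\begin{enumerate}[(a)]
\item For $0\leq\delta\leq1$ we have $R(\delta,U)\leq\delta^2/2$, with equality when $U$ is constant.
\item If $\PP(U\in A)\geq|A|+\eta$ for some closed arc $A\subset\TT$ and $\eta>0$, then $R(\frac12,U)\geq\eta^2/8$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) By convexity $\Phi(t)^+\leq\EE(\delta-\{t-U\})^+$, with equality for constant $U$. Integrate over $t$.

(b) Take $\delta=\frac12$, so that $\int\Phi^+=\int(-\Phi)^+$. Write $A=[a,b]$.
By \eqref{eq:Phi}, the function $\Phi(t)+t$ is nondecreasing and $\Phi(b)-\Phi(a-)\geq\eta$.
If $\Phi(b)\geq\eta/2$, then $\Phi(b+x)\geq\eta/2-x$ for $x>0$, so $\int\Phi^+\geq\eta^2/8$.
Otherwise $\Phi(a-x)\leq-\eta/2+x$ for $x>0$, so $\int(-\Phi)^+\geq\eta^2/8$.
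\end{proof}

\subsection{Proofs}
Lemma~\ref{lem:basic} gives $1\leq n\leq4\lambda m$. So Theorem~\ref{thm:A} is equivalent to the following statement.

\begin{customthm}{A}
For every divisor $D$ of degree $d=2m\delta$,
\[ h^0(D)/2m=R(\delta,u_D)+O(\sqrt\lambda). \]
\end{customthm}
\begin{proof}
If $\delta<0$, then $h^0(D)$ and $R(\delta,u_D)$ both vanish.
If $\delta>1$, then $h^0(D)=d-m+n$ by Riemann--Roch, while $R(\delta,u_D)=\delta-\frac12$.
So we may assume $0\leq\delta\leq1$.
Then $h^0(D)/2m\leq2$ and $R(\delta,u_D)\leq1$, so we may also assume $\lambda\leq1/2$.

Write $u=u_D$. Given an order $\prec$ and a function $F:V\to\ZZ$, put $\nu=\nu_\prec$ and
\[ f=u_\nu+F-u,\qquad y=(I-P)f,\qquad \kappa=\frac{d-g+1}{2m}=\delta-\frac12+O(\lambda). \]
The divisor $D-\nu-\Delta F$ has density $\kappa+y$. By Theorem~\ref{thm:BN},
\begin{equation}\label{eq:min}
h^0(D)/2m=\min_{\prec,\,F}\ \EE(\kappa+y)^+ .
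\end{equation}

\emph{Upper bound.}
Take $F=\lfloor u\rfloor$, and order the vertices so that $U=\{u\}$ is nondecreasing.
Let $\xi$ be as in Section~\ref{sec:order}. Then $U$ is a nondecreasing function of $\xi$, and $f=u_\nu-U$.
By Lemma~\ref{lem:order} we have $\|f\|_2=O(1)$, so $y$ is within $O(\lambda)$ of $f-\EE f$ in $L^2$.
By the same lemma, $\kappa+y$ is then within $O(\sqrt\lambda)$ in $L^2$ of $\xi-U+c$,
where the constant $c$ makes the mean equal to $\delta-\frac12$.
Lemma~\ref{lem:transport}(b) gives $\EE(\kappa+y)^+=R(\delta,u)+O(\sqrt\lambda)$.

\emph{Lower bound.}
Choose $\prec$ and $F$ attaining the minimum in \eqref{eq:min}. Since $\EE y=0$,
\[ \|y\|_1=2\,\EE y^+\leq2\,\EE(\kappa+y)^++2|\kappa|=O(1). \]
Apply Lemma~\ref{lem:trunc} with $M=\lambda^{-1/2}$, and put $\tilde f=\kappa+f_M-\EE f_M$. By part (b),
\[ \EE\tilde f^+\leq h^0(D)/2m+\sqrt\lambda . \]
By part (a), the difference $\tilde f-f$ is constant outside a set of measure $O(\sqrt\lambda)$.
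Moreover $u+f\equiv u_\nu$ modulo $1$.
Hence Lemma~\ref{lem:order} shows that $\EE|u+\tilde f-\xi-c|_\TT=O(\sqrt\lambda)$ for some constant $c$.
Since $\EE\tilde f=\kappa$, Lemma~\ref{lem:transport}(a) gives
\[ R(\kappa+\tfrac12,u)\leq\EE\tilde f^++O(\sqrt\lambda)\leq h^0(D)/2m+O(\sqrt\lambda). \]
By \eqref{eq:lip} we may replace $\kappa+\frac12$ with $\delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equi}]
By Theorem~\ref{thm:A} and \eqref{eq:lip}, we have $r(D)=o(g)$ if and only if $R(\frac12,u_D)\to0$.
This condition implies equidistribution by Lemma~\ref{lem:bounds}(b).
Conversely, equidistribution and \eqref{eq:Phi} show that the oscillation of $\Phi$ tends to $0$.
For $\delta=\frac12$ the function $\Phi$ has mean zero, so it tends to $0$ uniformly.
\end{proof}

\section{Brill--Noether loci}\label{sec:bn}
We first decide when $W^r_d(G)$ is nonempty, and then estimate its size.

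\subsection{Existence and nonexistence}

\begin{prop}\label{prop:max}
Suppose $\lambda\leq1/2$ and $0\leq d\leq2m$.
The maximum of $h^0(D)$ over divisors of degree $d$ is $d^2/4m+O(\sqrt\lambda\,m)$.
\end{prop}
\begin{proof}
Let $\delta=d/2m$. The upper bound follows from Theorem~\ref{thm:A} and Lemma~\ref{lem:bounds}(a).
The real divisor $\delta\val$ has voltage $0$.
By \eqref{eq:round} and \eqref{eq:lip}, the divisor $D=\rd(\delta\val)$ satisfies
$R(\delta,u_D)=\delta^2/2+O(\sqrt\lambda)$. This gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $\epsilon=\lambda^{1/4}$. By Lemma~\ref{lem:basic} we have $(1-4\lambda)m\leq g\leq m$.

(a) The degree $d=2m\delta$ lies in $[0,2g-2]$.
Proposition~\ref{prop:max} gives $h^0/m\leq\delta^2+O(\epsilon^2)$,
and then Riemann--Roch gives $h^1/m\leq(1-\delta)^2+O(\epsilon^2)$.
Take square roots and add.

(b) Replacing $D$ by $K-D$ exchanges $a$ and $b$, so we may assume $a\leq b$.
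Put $x=\sqrt{a/m}$ and $z=\sqrt{b/m}$.
Then $x\leq\frac12$ and $z\leq1-x-C\epsilon$, so $z^2\leq(1-x)^2-C\epsilon/2$.
For $d=g-1+a-b$ we find
\[ \frac12\ \geq\ \frac d{2m}=\frac{1+x^2-z^2}2-\frac n{2m}\ \geq\ x+\frac{C\epsilon}4-2\lambda\ \geq\ x+\frac{C\epsilon}8, \]
provided $C\geq16$. Thus $d^2/4m\geq a+C^2\epsilon^2m/64$.
If $C$ is large, Proposition~\ref{prop:max} provides a divisor of degree $d$ with $h^0\geq a$.
It has $h^1\geq b$ by Riemann--Roch.

(c) We have $\gon_r\leq g+r\leq2m$.
The first statement follows from Proposition~\ref{prop:max} in degrees $\gon_r$ and $\gon_r-1$.
In particular $\gon(G)=O(\epsilon m)$, which is less than $g$ for small $\lambda$.
A divisor of degree $\gon(G)$ and rank $1$ therefore has $h^1\geq2$, and so $\Cliff(G)\leq\gon(G)-2$.

Now let $D$ have degree $d$, rank $r$, and $h^0,h^1\geq2$.
Replacing $D$ by $K-D$ does not change $d-2r$, so we may assume $\gon(G)\leq d\leq m$. We claim that
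\[ r/d\leq d/4m+O(\epsilon). \]
For $d\geq\epsilon m$ this follows from Proposition~\ref{prop:max}.
For $d<\epsilon m$, choose an integer $k$ with $\epsilon m\leq kd\leq2\epsilon m$.
The same proposition gives $r/d\leq r(kD)/kd=O(\epsilon)$, which proves the claim.
Since $d(1-d/2m)$ is increasing for $d\leq m$, we conclude that
\[ d-2r\geq(1-O(\epsilon))\,d\Big(1-\frac d{2m}\Big)
\geq(1-O(\epsilon))\gon(G)\Big(1-\frac{\gon(G)}{2m}\Big)\geq(1-O(\epsilon))\gon(G).\qedhere \]
\end{proof}

\begin{rmk}\label{rmk:baker}
Baker conjectured that $W^r_d(G)\neq\emptyset$ whenever $a=r+1$ and $b=g-d+r$ satisfy $ab\leq g$.
The cases $a\leq1$ and $b\leq1$ follow from Riemann--Roch.
Otherwise $\sqrt a+\sqrt b\leq\sqrt2+\sqrt{g/2}$.
Since small $\lambda$ forces large $g$, Theorem~\ref{thm:B}(b) gives the conjecture
for all graphs with $\lambda$ below an absolute constant.
\end{rmk}

For random graphs we use the following input.
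The second assertion is a standard consequence of Chernoff's inequality.

\begin{thm}[Hoffman--Kahle--Paquette {\cite[Theorem 1.1]{HKP}}]\label{thm:HKP}
Suppose $np/\log n\to\infty$.
With high probability, $G(n,p)$ is connected and has $\lambda=O((np)^{-1/2})$.
Moreover all its valences are $\big(1+O(\sqrt{\log n/np})\big)np$.
\end{thm}

\begin{proof}[Proof of Corollary~\ref{cor:cliff}]
By Theorem~\ref{thm:B}(c), it is enough to show that $\gon(G)=(1+o(1))n$.
As in \cite{DJKM}, we use treewidth.
On a simple graph the sum of all vertices has positive rank, so $\gon(G)\leq n$.
On the other hand, $\gon(G)$ is at least the treewidth $\tau$ \cite{vDG}.
By \cite{RS}, there are disjoint sets $A,B$ of at least $(n-\tau-1)/3$ vertices each, with no edge between them.
Then \eqref{eq:gap} gives
\[ 0=\langle\one_A,P\one_B\rangle\geq\pi(A)\pi(B)-\lambda\sqrt{\pi(A)\pi(B)}, \]
so one of the two sets has measure at most $\lambda$. By Theorem~\ref{thm:HKP}, $\tau=n-o(n)$.
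\end{proof}

\subsection{Counting special divisors}
Let $Y$ be uniform on $[-1,1]$.
Then $\EE e^{\theta Y}=\sinh\theta/\theta$, so $J$ is the Cram\'er rate function of $Y$.
It is continuous on $(0,1)$.

\begin{lem}\label{lem:mgf}
Let $A\subset\TT$ be a finite union of arcs with $|A|=\sigma\in(0,1)$, and put
\[ Y_A=\frac{\sigma-2k_A}{\sigma(1-\sigma)} . \]
If $\xi$ is uniform on $\TT$, then $\EE e^{\theta Y_A(\xi)}\leq\EE e^{\theta Y}$ for all $\theta>0$.
If $A$ is a single arc, then $Y_A(\xi)$ has the same law as $Y$.
\end{lem}
\begin{proof}
The function $Y_A$ is piecewise linear on $\TT$, with mean zero and slopes $-2/\sigma$ and $2/(1-\sigma)$.
Almost every value in its range is taken at least once with each slope.
So the law of $Y_A(\xi)$ is carried by an interval, on which it has density at least
$\sigma/2+(1-\sigma)/2=1/2$. Equality holds for a single arc.

Hence $Y_A(\xi)$ has the law of $\psi(Y)$, for some nondecreasing $1$-Lipschitz function $\psi$.
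Both $\psi(Y)$ and $Y-\psi(Y)$ are nondecreasing functions of $Y$ with mean zero.
By Chebyshev's association inequality and Jensen's inequality,
\[ \EE e^{\theta Y}\geq\EE e^{\theta\psi(Y)}\cdot\EE e^{\theta(Y-\psi(Y))}\geq\EE e^{\theta\psi(Y)} .\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Note that $n\geq1/\lambda\to\infty$, that $d/2m\to\delta=(1+\alpha-\beta)/2$, and that $(r+1)/2m\to\alpha/2$.

\emph{Step 1: the voltage of a random class.}
Let $\xi_v$, for $v\in V$, be independent and uniform on $[0,1)$. Put
\[ D'=\frac d{2m}\val+\Delta\big((\xi_v)_{v\in V}\big),\qquad D=\rd(D'). \]
The real divisors of degree $d$, modulo $\Delta(\ZZ^V)$, form a torus.
The class of $D'$ is the image of a uniform point of $\TT^V$ under a surjective affine map,
so it is uniform on this torus.
The fibers of the map from the torus to $\Pic^d(G)$ induced by $\rd$ are translates of each other.
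Hence the class of $D$ is uniform in $\Pic^d(G)$.

Define
\[ \Phi_n(t)=\delta-\frac1n\sum_v\{t-\xi_v\},\qquad R_n=\int_\TT\Phi_n^+ . \]
The hypothesis on valences gives $\sum_v|\pi(v)-1/n|\to0$.
Together with Theorem~\ref{thm:A}, \eqref{eq:round} and \eqref{eq:lip}, this shows that
\begin{equation}\label{eq:Rn}
h^0(D)/2m=R_n+o(1),
\end{equation}
uniformly over all values of the $\xi_v$.

\emph{Step 2: large deviations of $R_n$.}
For $\rho$ near $\alpha/2$, put $\rho'=\rho+\frac12-\delta$ and $y(\rho)=2(\sqrt\rho+\sqrt{\rho'})^2$.
Then $\rho$ and $\rho'$ are positive, $y(\rho)<1$, and $y(\alpha/2)=(\sqrt\alpha+\sqrt\beta)^2$.
We claim that
\begin{equation}\label{eq:ldp}
-\tfrac1n\log\PP(R_n\geq\rho)\to J(y(\rho)).
\end{equation}
By \eqref{eq:Rn} and the continuity of $J\circ y$, this implies the theorem.

If $|A|=\sigma\in(0,1)$, then the inequality $\int_A\Phi_n\geq\rho$ is equivalent to
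\begin{equation}\label{eq:event}
\frac1n\sum_vY_A(\xi_v)\geq2\Big(\frac\rho\sigma+\frac{\rho'}{1-\sigma}\Big).
\end{equation}
The minimum of the right side over $\sigma$ is $y(\rho)$.
Take $A$ to be an arc of the minimizing length.
Lemma~\ref{lem:mgf} and Cram\'er's theorem \cite[Theorem 2.2.3]{DZ} give
$\PP(R_n\geq\rho)\geq\exp(-nJ(y(\rho))-o(n))$.

For the opposite bound, divide $\TT$ into $k$ equal arcs, with $k$ large and fixed.
By \eqref{eq:Phi}, the total variation of $\Phi_n$ on $\TT$ is at most $2$.
So if $R_n\geq\rho$, some union $A$ of these arcs has $\int_A\Phi_n\geq\rho-2/k$.
This union is neither empty nor all of $\TT$, because $\rho-2/k>\max\{0,\delta-\frac12\}$.
By \eqref{eq:event}, Lemma~\ref{lem:mgf} and Chernoff's inequality,
\[ \PP(R_n\geq\rho)\leq2^k\exp\big(-nJ(y(\rho-2/k))\big). \]
Letting $n\to\infty$ and then $k\to\infty$ proves \eqref{eq:ldp}.
\end{proof}

\section{Weierstrass points on random graphs}\label{sec:wp}
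By Theorem~\ref{thm:A}, the gap sequence at $v$ is determined to leading order by the voltage of the divisor $v$.
In this section we find the law of that voltage on $G(n,p)$.
We keep the notation $\ell,s,X$ of Theorem~\ref{thm:D}.

\subsection{Examples}
We begin by evaluating the formulas of Theorem~\ref{thm:D} in two cases.

\begin{eg}[Uniformly random graphs]\label{eg:half}
For $p=1/2$ we have $s=1$, and $X$ is $0$ or $2$ with equal probability.
The law of $-\delta X$ modulo $1$ has two equal atoms, which cut $\TT$ into arcs of lengths $x=\{2\delta\}$ and $1-x$.
As $t$ traverses these arcs, $\EE\{t+\delta X\}$ moves at unit speed through the intervals
$[\frac{1-x}2,\frac{1+x}2]$ and $[\frac x2,1-\frac x2]$. Hence
\[ R(\delta,-\delta X)-(\delta-\tfrac12)^+=\tfrac12\Big(\big(\tfrac12-|2\delta-1|\big)^+\Big)^2
\qquad\text{for }0\leq\delta\leq1 . \]
The integral of the right side is $1/48$, so $\omega=1/12$.
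Thus $r(kv)=o(g)$ for $k\leq g/2$, and $r(kv)=(k-g/2)^2/g+o(g)$ for $g/2\leq k\leq g$.
\end{eg}

\begin{eg}[Sparser graphs]
Let $np=n^\gamma$, where $0<\gamma<1$.
If $1/\gamma$ is not an integer, then $sp$ tends to $0$ or $\infty$, and $X$ tends in probability to a constant.
So $r(kv)=k^2/4g+o(g)$ and $\omega=1/6$, as on the complete graph.
If $1/\gamma$ is an integer, then $X$ converges in law to a Poisson variable of mean $1$.
\end{eg}

\subsection{Proofs}
Let $u_v$ be the voltage of the divisor $2m\cdot v$, so that $kv$ has voltage $(k/2m)u_v$.
Below, a function on $V$ or on $V\times[0,1]$ is called {\em negligible} if, after subtracting a constant,
it tends to $0$ in probability as $n\to\infty$, uniformly in $v$.
The probability here is with respect to $\pi$ and Lebesgue measure.

\begin{prop}\label{prop:green}
Suppose $np\geq(\log n)^4$.
With high probability, for every vertex $v$ of $G(n,p)$ there is a random variable $X_v$ on $V\times[0,1]$,
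with the same law as $X$, such that $u_v+X_v$ is negligible.
\end{prop}
\begin{proof}
Write $z=np$. The choice of $\ell$ gives $nz^{-3/2}\leq z^\ell\leq nz^{-1/2}$ and $\ell\leq\log n$.
Put $\epsilon=\sqrt{\log n/z}$, so that $\ell\epsilon\to0$.
Let $S_j$ and $B_j$ be the sphere and the ball of radius $j$ about $v$, and let $S=S_\ell$.

\emph{Step 1: properties of the random graph.}
Expose the spheres one at a time. Given $S_0,\dots,S_{j-1}$, the size of $S_j$ is binomial with parameters
$n-\#B_{j-1}$ and $1-(1-p)^{\#S_{j-1}}$.
Suppose $j\leq\ell$, and that $\#S_i$ is within a factor of $2$ of $z^i$ for each $i<j$.
Then the mean of $\#S_j$ is $(1+O(z^{-1/2}))\,z\,\#S_{j-1}$.
By Chernoff's inequality, $\#S_j=(1+O(\epsilon))\,z\,\#S_{j-1}$ except with probability $n^{-3}$.
By induction, with high probability
\[ \#S_j=(1+o(1))z^j\qquad\text{for all }v\text{ and all }j\leq\ell . \]
In particular $\#B_\ell=o(n)$ and $\#S=(1+o(1))s$.

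Let $N(w)$ be the number of neighbors of $w$ in $S$.
The edges from $S$ to $V\setminus B_\ell$ have not been exposed.
So the numbers $N(w)$, for $w\notin B_\ell$, are independent with law $\Bin(\#S,p)$.
By Hoeffding's inequality and a union bound, with high probability their empirical distribution function is
uniformly within $n^{-1/4}$ of the true one, for every $v$.

Fix a graph with these properties and those of Theorem~\ref{thm:HKP}.
The measure $\pi$ is within $o(1)$ in total variation of the uniform measure on $V\setminus B_\ell$.
The variable $\Bin(\#S,p)/(p\,\#S)$ has mean $1$, so it is tight,
and it can be coupled with $X$ to within $o(1)$ in $L^1$.
Coupling by quantiles, we obtain $X_v$ with the law of $X$ such that
\begin{equation}\label{eq:couple}
N/(p\,\#S)-X_v\to0\quad\text{in probability.}
\end{equation}

\emph{Step 2: moving the source to $S$.}
Let $b_0=\one_v/\pi(v)$ be the density of $2m\cdot v$. Put $b_j=P^jb_0$ and $b=\one_S/\pi(S)$.
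Each $w\in S$ is joined to $v$ by a path of length $\ell$, so
\[ b_\ell(w)\geq(\max\val)^{-\ell}/\pi(v)=(1-o(1))\,n/z^\ell=(1-o(1))\,b(w). \]
Both $b_\ell$ and $b$ are nonnegative with mean $1$, and therefore $\|b_\ell-b\|_1\to0$.

Let $u'=-\sum_{j\geq0}(P^jb-1)$, which solves $(P-I)u'=b-1$. Then
\[ (P-I)\big(u_v+b_0+\dots+b_{\ell-1}-u'\big)=b_\ell-b . \]
By Lemma~\ref{lem:trunc}(a), the function in parentheses is negligible.
The sum $b_0+\dots+b_{\ell-1}$ is supported on $B_\ell$, so it is negligible too.
Hence $u_v-u'$ is negligible.

\emph{Step 3: the voltage of $S$.}
In the series for $u'$, the term $j=0$ is negligible because $\pi(S)\to0$.
By \eqref{eq:gap}, the terms with $j\geq2$ have total $L^2$ norm at most
\[ 2\lambda^2\|b\|_2=2\lambda^2\pi(S)^{-1/2}=O(z^{-1}z^{3/4})=o(1). \]
The remaining term involves $Pb=N/(\pi(S)\val)=(1+o(1))N/(p\,\#S)$.
By \eqref{eq:couple}, the function $u'+X_v$ is negligible.
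\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
(a) Let $\delta=k/2m$. By Theorem~\ref{thm:A}, Proposition~\ref{prop:green} and \eqref{eq:lip},
\[ r(kv)/2m=R(\delta,\delta u_v)+o(1)=R(\delta,-\delta X)+o(1). \]
Since $\EE X=1$, the function $\delta\mapsto R(\delta,-\delta X)$ is $2$-Lipschitz by \eqref{eq:lip}.
As $g/m\to1$, we may replace $m$ with $g$.

(b) Let $x$ lie on the edge $vw$.
Two effective divisors on this edge are equivalent if they have the same degree and the same sum of coordinates.
So $gx$ is equivalent to $iv+jw+x'$ for some point $x'$ and some $i,j\geq0$ with $i+j=g-1$.
As in (a),
\[ r(gx)/2m\geq r(iv+jw)/2m=R(\tfrac12,U)+o(1),\qquad U=-\frac{iX_v+jX_w}{2m}. \]
We bound $R(\frac12,U)$ from below using Lemma~\ref{lem:bounds}(b).

Suppose $sp\geq1000$. Then $\Var X\leq1/1000$.
By Chebyshev's inequality, both $X_v$ and $X_w$ lie in $[\frac34,\frac54]$ with probability at least $0.9$.
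On this event $U$ lies in a fixed interval of length at most $\frac14$.

Suppose $sp<1000$.
By Markov's inequality, the integers $spX_v$ and $spX_w$ are both less than $4000$ with probability at least $\frac12$.
So $U$ has an atom of mass at least $1/(2\cdot4000^2)$.

In both cases $R(\frac12,U)$ is bounded below by a positive absolute constant.

(c) The asymptotic formula follows by inserting (a) in \eqref{eq:wt} and passing from the sum to the integral.
The terms of \eqref{eq:wt} are nonnegative, and consecutive terms differ by at most $1$.
Hence $\wt(v)\geq r(gv)^2/2$, and (b) gives $\omega\geq c$ after decreasing $c$.
The value for $p=1/2$ was found in Example~\ref{eg:half}.
\end{proof}

\end{document}
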